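\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\AJ}{AJ}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\EE{\mathbb{E}}
\def\Qb{\overline{\mathbb{Q}}}
\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\id#1{\mathfrak{#1}}
\def\eo{e_{\mathrm{ord}}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}

\begin{document}
\title{On explicit Heegner points without local hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

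\begin{abstract}
Given an elliptic curve $E/\QQ$, an imaginary quadratic field $K$ and a ring class character of sign $-1$, we construct the corresponding Heegner point using only classical modular curves. No condition is imposed at any prime, and the local signs may be negative. The construction rests on an exact formula expressing Heegner points from arbitrary Shimura curves over $\QQ$ through the fibres of maps from modular curves to a CM elliptic curve.
\end{abstract}
\maketitle

\section*{Introduction}

Let $E/\QQ$ be an elliptic curve of conductor $N$, let $K$ be an imaginary quadratic field and let $\chi$ be a ring class character of $K$. When $L(E/K,\chi,s)$ has sign $-1$, the Birch and Swinnerton-Dyer conjecture predicts a point of infinite order in the $\chi$-part of the Mordell--Weil group. Darmon's Conjecture 3.16 in \cite{Da} asks moreover for a whole Heegner system. By the work of Yuan, Zhang and Zhang \cite{YZZ}, a suitable Shimura curve provides a Heegner point which is non-torsion exactly when $L'(E/K,\chi,1)\ne0$. We are concerned with the following question.

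\medskip
\noindent{\bf Problem:} Construct this point on a classical modular curve, where $q$-expansions are available.
\medskip

Let $\eta$ be the quadratic character of $K$, and for a prime $\ell$ put
\[
s_\ell=\epsilon_\ell(E/K,\chi)\,\chi_\ell(-1)\,\eta_\ell(-1).
\]
The relevant quaternion algebra ramifies at the primes with $s_\ell=-1$. Table~\ref{table} recalls these signs from \cite{KP}, for $\ell>3$ and $\chi_\ell$ trivial.

\begin{table}[h]
\begin{tabular}{l|c|c|c}
 & $\ell$ split & $\ell$ inert & $\ell$ ramified\\ \hline
Steinberg & $+$ & $-$ & $\pm$\\
Ramified twist of Steinberg & $+$ & $+$ & $\pm$\\
Ramified principal series & $+$ & $+$ & $+$\\
Supercuspidal & $+$ & $+$ & $-$
\end{tabular}
\caption{Local signs}\label{table}
\end{table}

The classical construction covers the first column and the positive entries of the first row. The remaining positive entries of the second column are treated in \cite{KP16} and \cite{CCL}. Those of the third column are the subject of the main theorem of Kohen and Pacetti \cite{KP}, where $\ell>3$ and the conductor of $\chi$ is prime to $N\operatorname{disc}(K)$. Test vectors for more general ramification appear in \cite{CST,FMP,Va,HSY}, and Shimura curves adapted to additive reduction in \cite{LRV}. These methods lead to a classical modular curve only when every $s_\ell$ is $+1$. Otherwise the theorem of Tunnell and Saito forces the $\chi$-components of all Heegner points from modular curves to vanish. One then computes on the Shimura curve itself, for instance as in \cite{VW} or \cite{Nel}.

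Our goal is to solve the problem for all triples $(E,K,\chi)$ of sign $-1$. This includes the negative entries of the table, the primes $2$ and $3$, characters of any conductor and curves with complex multiplication. To get around the obstruction we use divisors other than CM divisors. Let $\varphi_E:X_0(N)\to E$ be a modular parametrization and let $A$ be an elliptic curve with CM by $K$. For a modular curve $X$ covering $X_0(N)$ and a non-constant map $u:X\to A$ with $u(\infty)=O$, put
\[
P(u)=\sum_{x\in u^*(O)}\varphi_E(x)\in E(\Qb).
\]
We prove the following.
\begin{itemize}
\item A closed formula identifies Heegner points coming from any Shimura curve over $\QQ$, of any level, with linear combinations of the $P(u)$ (Theorem~\ref{thm:main}). The two families of points have the same span (Corollary~\ref{coro:span}).
\item For every $\chi$ of sign $-1$ we get an explicit point $P^\chi$ in the $\chi$-part which is non-torsion if and only if $L'(E/K,\chi,1)\neq0$ (Theorem~\ref{thm:chi}). It depends on an auxiliary choice, and a suitable one lies in an explicit finite list.
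\item The points satisfy the norm relations of a Heegner system (Proposition~\ref{prop:system}).
\end{itemize}

The strategy is to expand the Shimizu lift of the newform of $E$ at a CM point. Its $m$-th derivative is a Petersson product on a modular curve, involving theta series of weights $m+1$ and $m+3$. We let $m$ tend to $-1$ in $\widehat\ZZ$. For a suitable prime $p$, one side converges to the $p$-adic logarithm of a Heegner point and the other to that of a combination of the $P(u)$. A transcendence theorem then removes the logarithms.

The $P(u)$ are Chow--Heegner points. These go back to an idea of S.~Zhang and were developed in \cite{DRS,DDLR}, where the computations concern Hecke correspondences. Their heights are the subject of the Gross--Kudla conjecture \cite{GK}, no case of which is used here. Castella and Do \cite{CD} built an Euler system from diagonal cycles with two CM forms. The idea of reaching Heegner points by factoring a $p$-adic triple product period appears, for theta series of weight one, in \cite{DLR}. One of our two limits rests on the Abel--Jacobi formula of \cite{DR}, and the other is a variant of the computation in \cite{BDP,Br,LZZ}. The Shimizu lift was used in \cite{Nel} to evaluate forms on Shimura curves. To our knowledge the resulting identity of points is new.

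\begin{rem*}
All our identities hold modulo torsion. The modular curves involved have in general larger level than those of \cite{KP}, and we make no claim about running times. Real quadratic fields are not treated.
\end{rem*}

The first section defines the points. The second studies the Shimizu lift, and the third computes the two limits. The main results are proved in the fourth section, and the last one writes out the construction in two examples.

\section{Points attached to theta series}

Fix $K\subset\Qb\subset\CC$ and let $D$ be the discriminant of $K$. A hat denotes finite adeles, $\mathcal S$ denotes locally constant functions of compact support, and $dA$ is Euclidean area. For $\tau$ in the upper half plane $\mathcal H$ write $v=\operatorname{Im}\tau$ and $q^t=e^{2\pi it\tau}$.

Let $f=\sum a_nq^n$ be the newform of $E$. We assume $\varphi_E(\infty)=O$, and normalize the invariant differential by $\varphi_E^*\omega_E=2\pi if\,d\tau$. Our points will lie in
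\[
\EE=E(\Qb)\otimes_{\End(E)}\CC,
\]
where the geometric endomorphism ring acts on $\CC$ through $\omega_E$. This space contains $E(\Qb)\otimes\QQ$, and it equals $E(\Qb)\otimes\CC$ if $E$ has no CM.

For a congruence subgroup $\Gamma\subset\Gamma_0(N)$, let $\mu$ be the index of its image in $\mathrm{PSL}_2(\ZZ)$. For cusp forms $g=\sum b_tq^t$ and $g'=\sum b'_tq^t$ of weight $k$, Rankin's formula reads
\begin{equation}\label{eq:rankin}
\langle g,g'\rangle:=\frac1\mu\int_{\Gamma\backslash\mathcal H}g\,\overline{g'}\,v^{k-2}dA
=\frac\pi3\,\frac{(k-1)!}{(4\pi)^k}\operatorname*{Res}_{s=k}\sum_t b_t\overline{b'_t}\,t^{-s}.
\end{equation}

\subsection{Fibres of maps to a CM curve}
Let $X$ be the compact modular curve of $\Gamma$, and let $\mathcal L$ be a line bundle on $X\times X$ which is trivial on $X\times\infty$ and on $\infty\times X$. If its restriction to the diagonal has divisor $\sum n_x(x)$, put
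\[
P(\mathcal L)=\mu^{-1}\sum n_x\varphi_E(x)\in E(\Qb)\otimes\QQ .
\]
Such a bundle is determined by its Chern class in $H^2(X\times X,\ZZ)$. Hence $P$ extends to a linear map from the complex span of these classes to $\EE$. It does not change when $\Gamma$ shrinks.

For $\Psi\in\mathcal S(\widehat K)$, $t\in\QQ_{>0}$ and $r\ge1$, the series
\[
\theta_r(\Psi,t)=\sum_{x\in K}\Psi(x)\,x^r q^{t|x|^2}
\]
is a cusp form of weight $r+1$. Fix $A/\Qb$ with CM by $\cO_K$, an invariant differential $\omega_A$ over $\Qb$, and a non-zero period $\Omega$ of it. Let $\vol(A)$ be the covolume of its period lattice. By theorems of Shimura \cite{Sh71,Sh72}, the forms $\theta_1(\Psi,t)\,d\tau$ span the same space as the forms $u^*\omega_A$, as $\Gamma$ and $u:X\to A$ vary. For $h\,d\tau$ and $g\,d\tau$ in this space, let $[h,g]$ be the cohomology class of
\[
\tfrac i2\,h(\tau_1)\,\overline{g(\tau_2)}\,d\tau_1\wedge d\bar\tau_2 .
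\]

\begin{lemma}\label{lemma:fibres}
The point $P[h,g]$ is defined. Put $P(u,u')=P(u+u')-P(u)-P(u')$, with $P(0)=0$. If $u^*\omega_A=h\,d\tau$ and $u'^*\omega_A=g\,d\tau$, then
\[
P[h,g]=\frac{\vol(A)}{2\mu}\Big(P(u,u')+\frac1{\sqrt D}\,P(\sqrt D\,u,u')\Big),
\qquad P[h,h]=\frac{\vol(A)}{\mu}\,P(u).
\]
\end{lemma}

\begin{proof}
Let $m:A\times A\to A$ be the addition, and let $\mathcal L_{u,u'}$ be the pullback under $u\times u'$ of the bundle with divisor $m^*(O)-O\times A-A\times O$. Then $\mu P(\mathcal L_{u,u'})=P(u,u')$ and
\[
\vol(A)\,c_1(\mathcal L_{u,u'})=[h,g]+[g,h]^{\mathrm t},
\]
where $\mathrm t$ exchanges the two factors. Replacing $u$ by $\sqrt D\,u$ multiplies the two terms by $\sqrt D$ and $-\sqrt D$. This gives the first formula, and shows by sesquilinearity that $P[h,g]$ is always defined. For the second formula, note that $P$ is invariant under $\mathrm t$, and that $P(2u)=4P(u)$ because $[2]^*(O)\sim4(O)$.
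\end{proof}

\begin{rem}
The maps $u$ can be found by linear algebra on modular symbols. The points $P(u)$ can then be computed from $q$-expansions, by solving $u(x)=O$ or through iterated integrals (see \cite{DRS,DDLR}). This is the sense in which $P[h,g]$ is explicit.
\end{rem}

\subsection{The classes attached to a quaternion algebra}
For $b\in\QQ_{>0}$ let $B=K\oplus jK$, with $j^2=b$ and $jx=\bar xj$. Every indefinite quaternion algebra containing $K$ has this form. For $\xi\in\widehat B^\times$, let $a(\xi)$ be the positive rational number in $\nrd(\xi)\widehat\ZZ^\times$. Given $\Phi\in\mathcal S(\widehat B)$, put $a=a(\xi)$ and
\begin{equation}\label{eq:class}
Z(\Phi,\xi)=\frac{\sqrt b}{4\pi a}\sum_{x,y\in K}\Phi\big(\xi^{-1}(x+jy)\big)\,\bar x\bar y\;
q_1^{\,b|y|^2/a}\;\overline{q_2^{\,|x|^2/a}}\;\tfrac i2\,d\tau_1\wedge d\bar\tau_2 .
\end{equation}
There is a finite decomposition
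\begin{equation}\label{eq:tensor}
\Phi\big(\xi^{-1}(x+jy)\big)=\sum_i\overline{\Psi_i(x)}\,\Psi'_i(y),
\end{equation}
so $Z(\Phi,\xi)$ is a finite sum of classes $[h,g]$. We define
\[
P(\Phi,\xi)=P\big(Z(\Phi,\xi)\big)\in\EE .
\]
The algebra $B$ serves only to index the sum, and no Shimura curve enters this definition.

\section{The Shimizu lift}

Identify $B\otimes\RR$ with the matrices $\left(\begin{smallmatrix}x&\bar w\\ w&\bar x\end{smallmatrix}\right)$, where $x+jy$ has $w=\sqrt b\,y$. The group $B^+$ of elements of positive norm acts on the unit disc $\DD$, and $K^\times$ fixes $0$. For $U\subset\widehat B^\times$ open and compact, the Shimura curve $X_U$ has complex points $B^+\backslash(\DD\times\widehat B^\times/U)$, together with cusps if $B$ is split. Its points with CM by $K$ are the points $[0,\xi]$.

As in \cite[Chapter 3]{YZZ}, let $\Pi$ be the $\QQ$-vector space spanned by the morphisms $X_U\to E$ over $\QQ$ which send the Hodge class to torsion, for varying $U$. The \emph{Heegner points} are the points $\varphi([0,\xi])$ with $\varphi\in\Pi$. The map
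\[
\varphi\longmapsto\varphi^*\omega_E=G(z,\xi)\,dz
\]
identifies $\Pi_\CC=\Pi\otimes\CC$ with the holomorphic forms of weight two in the Jacquet--Langlands transfer of $f$. If there is no transfer, then $\Pi=0$. We give $\Pi_\CC^U$ the inner product $(G,G')=\int_{X_U}G\,\overline{G'}\,dA$.

For $\beta\in B\otimes\RR$ put $L_\beta(z)=x-wz$ and
\[
k(\beta;\tau,z)=v\,\frac{\overline{L_\beta(z)}^{\,2}}{(1-|z|^2)^2}\,
\exp\Big(-4\pi v\,\frac{|L_\beta(z)|^2}{1-|z|^2}\Big)\,q^{-\det\beta}.
\]
Since $L_\beta(z)$ is the determinant of the vectors $(x,w)$ and $(z,1)$, we have $k(\gamma\beta;\tau,\gamma z)\,\gamma'(z)=k(\beta;\tau,z)$ when $\det\gamma=1$. For $\Gamma$ small enough, define
\begin{align*}
\Theta(\tau;z,\xi)&=\sum_{\beta\in B}\Phi(\xi^{-1}\beta)\,k\big(\beta/\sqrt{a(\xi)};\tau,z\big),\\
F_\Phi(z,\xi)&=\frac1\mu\int_{\Gamma\backslash\mathcal H}f(\tau)\,\Theta(\tau;z,\xi)\,dA(\tau).
\end{align*}
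The form $F_\Phi(z,\xi)\,dz$ is invariant under $B^+$.

\begin{thm}[Shimizu]
There is a unique $\varphi_\Phi\in\Pi_\CC$ with $\varphi_\Phi^*\omega_E=F_\Phi\,dz$.
\end{thm}

\begin{proof}
The function $k(\beta;i,0)=\bar x^2e^{-2\pi(|x|^2+|w|^2)}$ is a harmonic polynomial times the Gaussian. The automorphic form of $f$ is fixed by $\operatorname{diag}(1,\widehat\ZZ^\times)$. Hence, when $a(\xi)=1$, the integral $F_\Phi$ is the theta lift of $f$ to $B^\times\times B^\times$ with the second variable set equal to $1$. By $B^+$-invariance the same holds for all $\xi$. In each variable this lift lies in the Jacquet--Langlands transfer, and it vanishes if there is none \cite{Shz,Wa}. A vector of weight two in the discrete series of weight two is holomorphic.
\end{proof}

\begin{lemma}\label{lemma:taylor}
With the notation of \eqref{eq:tensor}, for $m\ge1$ we have
\[
\partial_z^mF_\Phi(0,\xi)=\frac{(4\pi\sqrt b)^m}{a^{m+1}}\sum_i
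\big\langle f\cdot\theta_m(\Psi'_i,b/a),\ \theta_{m+2}(\Psi_i,1/a)\big\rangle .
\]
\end{lemma}

\begin{proof}
Since $f$ decays rapidly, we may differentiate under the integral. To compute $\partial_z^m$ at $0$ we may set $\bar z=0$, which turns $k$ into $v\bar x^2e^{-4\pi v\bar x(x-wz)}q^{|w|^2-|x|^2}$. Therefore
\[
\partial_z^mk(\beta;\tau,0)=(4\pi)^m\,v^{m+1}\,w^mq^{|w|^2}\;\overline{x^{m+2}q^{|x|^2}} .
\]
Substitute $(x/\sqrt a,\sqrt{b/a}\,y)$ for $(x,w)$, sum and integrate.
\end{proof}

We now compute $\varphi_\Phi$ for particular functions $\Phi$. Let $S$ be a finite set of primes containing those that divide $N\operatorname{disc}(B)$. Suppose that
\[
U=U_S\times\prod_{\ell\notin S}R_\ell^\times\supset\widehat\ZZ^\times,
\]
where the $R_\ell$ are maximal orders, and put $\mathcal R=U_S\times\prod_{\ell\notin S}R_\ell$. An \emph{auxiliary element} is an element $\xi'\in\widehat B^\times$ with $a(\xi')=1$. Let $\Phi_{\xi'}$ be the characteristic function of $\mathcal R\xi'^{-1}$. For this function the sum \eqref{eq:class} runs over $B\cap\xi\mathcal R\xi'^{-1}$.

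Let $(\varphi_i)$ be an orthonormal basis of $\Pi_\CC^U$, with forms $G_i$. Let $f^S=\sum a_nq^n$, the sum being over the $n$ prime to $S$.

\begin{prop}\label{prop:kernel}
We have
\[
\varphi_{\Phi_{\xi'}}=\tfrac12\langle f^S,f^S\rangle\sum_i\overline{G_i(0,\xi')}\,\varphi_i .
\]
As $\xi'$ varies, these elements span $\Pi_\CC^U$.
\end{prop}

\begin{proof}
Write $\Phi=\Phi_{\xi'}$. It is left $U$-invariant, so $\varphi_\Phi\in\Pi^U_\CC$. Let $G$ be a form in this space. Only invertible $\beta$ contribute to $\Theta$, and $B^\times=B^+\sqcup B^+j$. The generic stabilizer of $B^+$ on $\DD\times\widehat B^\times/U$ is $\{\pm1\}$, so unfolding gives
\[
\int_{X_U}G\,\overline\Theta\,dA=2\sum_{\beta\in\{1,j\}}\ \sum_{\xi\in\widehat B^\times/U}\Phi(\xi^{-1}\beta)\int_\DD G(z,\xi)\,\overline{k(\beta/\sqrt a;\tau,z)}\,dA(z).
\]
This converges absolutely because $(1-|z|^2)|G|$ is bounded. For $\beta=j$ the function $\bar k$ is $z^2$ times a radial function, so the integral vanishes. For $\beta=1$ it is radial, and the mean value property gives
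\[
G(0,\xi)\,\frac{\pi v}{a}\,e^{2\pi i\bar\tau/a}\int_1^\infty e^{-4\pi vs/a}\,ds=\tfrac14\,G(0,\xi)\,q^{1/a}.
\]
The contributing cosets are $\xi=\xi'r^{-1}$ with $r\in U\backslash\mathcal R$, and $1/a(\xi)=a(r)$ is an integer $n$ prime to $S$. The sum over the $r$ with $a(r)=n$ is the Hecke operator $T_n$, which acts on $G$ by $a_n$. Hence $\int G\,\overline\Theta\,dA=\frac12G(0,\xi')f^S(\tau)$, and
\[
(G,F_\Phi)=\tfrac12\,G(0,\xi')\,\langle f^S,f\rangle .
\]
By \eqref{eq:rankin}, $\langle f^S,f\rangle=\langle f^S,f^S\rangle>0$. This proves the formula.

Every component of $X_U$ contains a point $[0,\xi']$ with $a(\xi')=1$. Moreover, the elements of norm one in $B$ are dense among those in $B\otimes\RR$. So the points $[0,\xi']$ are dense in $X_U$, and no non-zero $G$ is orthogonal to all the $F_{\Phi_{\xi'}}$.
\end{proof}

\section{Two $p$-adic limits}

We say that a statement holds for \emph{suitable} $p$ if there is a Galois number field such that it holds for all large primes $p$ which split completely in that field and are ordinary for $E$. Such primes exist by Chebotarev's theorem, since supersingular primes have density zero when $E$ has no CM, and do not split in the CM field otherwise. We enlarge the number field finitely many times without comment.

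Fix any field isomorphism $\iota:\CC\to\CC_p$, and omit it from the notation. \emph{All limits are taken in $\CC_p$, with $\rho=n!$ and $n\to\infty$.} We have $c^\rho\to1$ for every unit $c$ of $\CC_p$. In particular this holds for every non-zero algebraic number chosen before $p$.

Let $\id p$ be the prime of $K$ determined by $\iota$. Given any modulus in advance, we may assume that $p$ splits in its ray class field. Then $\id p=(\varpi)$ and $p=\varpi\bar\varpi$, with $\varpi$ and $\bar\varpi$ congruent to $1$ for that modulus. Put
\[
\kappa=\frac{\Omega^2}{\pi},\qquad \cE_f=\frac{p+1-a_p}{p}\ne0,\qquad
\cE_K=\Big(1-\frac\varpi{\bar\varpi}\Big)\Big(1-\frac{\varpi}{p\bar\varpi}\Big).
\]
The formal logarithm of $\omega_E$ extends to $E(\CC_p)$ and induces a linear map $\log:\EE\to\CC_p$.

\subsection{The limit on the Shimura curve}
The argument below is in essence that of \cite{BDP,Br,LZZ}. We give it in the form we need.

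\begin{prop}\label{prop:shimura}
Let $\varphi\in\Pi_\CC$ have form $G$, and let $\xi\in\widehat B^\times$. For suitable $p$,
\[
\lim\ \kappa^{-\rho}\,\partial_z^{\rho-1}G(0,\xi)=\cE_f\,\log\varphi([0,\xi]).
\]
\end{prop}

\begin{proof}
By linearity and translation we may assume that $\varphi:X_U\to E$ is a morphism and that $\xi=1$. We may also take $U$ to be a principal congruence subgroup of level at least $3$ in a maximal order $\cO_B$. Away from the cusps, $X_U$ carries a universal abelian surface $\mathcal A$ with an action of $\cO_B$. Its fibre at $x_0=[0,1]$ is isogenous to $A^2$.

Choose an idempotent $e\in B\otimes\Qb$ of rank one, and consider the rank two bundle $eH^1_{\rm dR}(\mathcal A/X_U)$. Its fibre at $x_0$ has a basis $\omega_0,\eta_0$ of $K$-eigenvectors defined over $\Qb$, with $\omega_0$ in the Hodge line. Extend them to horizontal sections on the formal neighbourhood of $x_0$. The Hodge line is then spanned by $\omega_0+W\eta_0$, for a formal function $W$ defined over $\Qb$. We compute $W$ in two ways.

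Over $\CC$, take a basis $b_1,b_2$ of $K$-eigenvectors in Betti cohomology with coefficients in $\Qb$. By the uniformization, the Hodge line at $z$ is spanned by $b_1+c_0zb_2$ with $c_0\in\Qb^\times$. By Legendre's relation, $\omega_0\in\Qb^\times\Omega\,b_1$ and $\eta_0\in\Qb^\times(\pi/\Omega)\,b_2$. Thus $W=c_1\kappa z$, where $c_1\in\Qb^\times$ does not depend on $p$.

Over $\CC_p$, the point $x_0$ is the canonical lift of its reduction, which is ordinary. Let $s$ be the Serre--Tate coordinate of $e\mathcal A[p^\infty]$ on its residue disc, so that $s(x_0)=1$. By \cite[\S4.3]{Ka81} there is an integral basis $\omega_{\rm can},\eta_{\rm can}$, spanning the Hodge line and the unit root line, with
\[
\nabla\omega_{\rm can}=\eta_{\rm can}\,ds/s,\qquad\nabla\eta_{\rm can}=0 .
\]
At $x_0$ both lines are $K$-stable. So for large $p$ these vectors are unit multiples of $\omega_0$ and $\eta_0$. Since $\omega_{\rm can}-(\log s)\eta_{\rm can}$ is horizontal, $W$ is a unit multiple of $\log s$. We conclude that $\log s=c\kappa z$ for a unit $c$.

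For large $p$ the form $\varphi^*\omega_E$ is integral. Hence it equals $\big(\int_{\ZZ_p}s^m\,d\nu(m)\big)\,ds/s$ for a bounded measure $\nu$, and
\[
\kappa^{-\rho}\,\partial_z^{\rho-1}G(0,1)=c^\rho\int_{\ZZ_p}m^{\rho-1}d\nu\ \longrightarrow\ \int_{\ZZ_p^\times}m^{-1}d\nu .
\]
The function $I=\log\circ\,\varphi$ is an analytic primitive of $\varphi^*\omega_E$ on the disc. We have
\[
\int_{\ZZ_p^\times}m^{-1}s^m\,d\nu=I(s)-\frac1p\sum_{\zeta^p=1}I(\zeta s),
\]
because both sides have the same derivative and both sum to zero over each orbit of the $p$-th roots of unity.

It remains to evaluate the right side at $s=1$. The divisor $T_px_0$ consists of the quotients by the $p+1$ subgroups of order $p$ of $e\mathcal A_{x_0}[p^\infty]=\mu_{p^\infty}\times\QQ_p/\ZZ_p$. The endomorphisms $\varpi$ and $\bar\varpi$ preserve the level structure, and their kernels are $\mu_p$ and $\ZZ/p$. So both of these quotients equal $x_0$. The $p$ subgroups other than $\mu_p$ have the same reduction. Their quotients therefore lie in the disc of $x_0$, and their coordinates are the $p$-th roots of $s(x_0)=1$. Thus
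\[
a_pI(1)=I(1)+\sum_{\zeta^p=1}I(\zeta),
\]
and the limit equals $\cE_fI(1)$.
\end{proof}

\subsection{The limit on the modular curve}
Let $\Psi,\Psi'\in\mathcal S(\widehat K)$ and $t,t'\in\QQ_{>0}$. Put
\begin{align*}
g_\rho&=\theta_{\rho+1}(\Psi,t),& g&=\theta_1(\Psi,t),\\
h_\rho&=\theta_{\rho-1}(\Psi',t'),& h&=t'\sum_{y\in K}\Psi'(y)\,\bar y\,q^{t'|y|^2}.
\end{align*}

\begin{prop}\label{prop:modular}
There is a sign $\varepsilon$, independent of all the data, such that for suitable $p$
\[
\lim\ (\pi/\kappa)^\rho\,\langle fh_\rho,g_\rho\rangle=\varepsilon\,\cE_f\,\log P[h,g].
\]
\end{prop}

\begin{proof}
\emph{Step 1: reduction to eigenforms.} Let $h_K$ be the class number. If $\id a^{h_K}=(\alpha)$, put $\lambda_\rho(\id a)=\alpha^{\rho/h_K}$. For large $\rho$ this is an unramified Hecke character with $\lambda_\rho((x))=x^\rho$.

The space $\mathcal S(\widehat K)$ is spanned by products of local functions, each of which is a dilate either of the characteristic function of the integers or of a ramified character of the units. Let $\Psi$ be such a product, let $\id b$ be the ideal defined by the dilations, and let $r=\pm1$. If $\Psi(x)x^r$ is not invariant under $\cO_K^\times$, the corresponding series all vanish. Otherwise it is a constant times $\psi(x\id b^{-1})$, for a primitive Hecke character $\psi$ of type $(r,0)$.

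We detect the ideal class of $x\id b^{-1}$ with class group characters, and we note that $\lambda_\rho(\id b)$ and $\lambda_\rho(\bar{\id b})$ tend to $1$. This reduces us to the case
\begin{gather*}
g_\rho=\mathbf g_\rho(t\tau),\qquad \mathbf g_\rho=\sum_{\id a}\psi\lambda_\rho(\id a)\,q^{\Nm\id a},\\
h_\rho=\sum_{\id a}\psi'\lambda_\rho(\id a)\,q^{t'\Nm\id a},\qquad
h=\sum_{\id a}\psi'(\id a)\,t'\Nm\id a\;q^{t'\Nm\id a},
\end{gather*}
with $\psi$ and $\psi'$ of types $(1,0)$ and $(-1,0)$. Here $\mathbf g_\rho$ is a newform of weight $\rho+2$ whose level $M_0$ does not depend on $\rho$, and $g=\mathbf g_0(t\tau)$.

For a positive integer $m$, replace $t,t',f(\tau),\varphi_E(\tau)$ by $mt,mt',mf(m\tau),\varphi_E(m\tau)$. This divides both sides of the claim by $m$. So we may assume that all the forms lie on $X=X_1(M)$, that $\varphi_E$ factors through $X_0(M)$, and that $\varpi\equiv1\pmod M$.

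The nebentypus of $g_\rho$ is that of $g$, and the nebentypus of $h_\rho$ is that of $h$. If these two characters differ, the left side vanishes. So does the right side: the diamond operators fix $\varphi_E$, and they move $\infty$ only by torsion (Manin--Drinfeld), so $P$ is invariant under their diagonal action. We therefore assume that the two characters agree.

\emph{Step 2: the projection of $fh_\rho$.} Write the $\mathbf g_\rho$-isotypic part of $fh_\rho$ as
\[
\sum_{d\mid M/M_0}c_{d,\rho}\,\mathbf g_\rho(d\tau).
\]
Uniformly in $\id a$, the values $\lambda_\rho(\id a)$ tend to $1$ if $\id p\nmid\id a$, while the terms of $h_\rho$ with $\id p\mid\id a$ tend to $0$. Hence $h_\rho$ converges uniformly to
\[
h^\flat=\sum_{\id p\nmid\id a}\psi'(\id a)\,q^{t'\Nm\id a}.
\]
Likewise the ordinary stabilizations $\mathbf g_\rho^{\rm o}=\mathbf g_\rho(\tau)-\varpi^{\rho+1}\mathbf g_\rho(p\tau)$ converge to $\mathbf g_0^{\rm o}$.

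By Hida's control theorem \cite{Hi}, the spaces $S_\rho$ of ordinary cusp forms of weight $\rho+2$ on $\Gamma_1(M)\cap\Gamma_0(p)$, including $S_0$, are the specializations of one free module of finite rank over the Iwasawa algebra. So they have bases whose $q$-expansions and Hecke matrices converge to those of a basis of $S_0$. The ordinary projector $\eo$ is continuous, so $\eo(fh_\rho)\to\eo(fh^\flat)\in S_0$.

Choose a polynomial $T$ in the Hecke operators prime to $Mp$ which acts on $S_0$ as the projector onto the span of the $\mathbf g_0^{\rm o}(d\tau)$. Consider the spectral projector of $T$ on $S_\rho$ for the eigenvalues close to $1$. It converges to $T|_{S_0}$, so eventually it has the same rank. Its image contains the $\mathbf g_\rho^{\rm o}(d\tau)$, so it is the $\mathbf g_\rho$-isotypic projector. Since $\eo\mathbf g_\rho=(1-(\varpi/\bar\varpi)^{\rho+1})^{-1}\mathbf g^{\rm o}_\rho$, we obtain
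\begin{equation}\label{eq:coeff}
c_{d,\rho}\to c_d,\qquad\text{where }\ \pr(fh^\flat)=\sum_dc_d\,\mathbf g_0(d\tau).
\end{equation}
Here $\pr(G)$ denotes the form of level $M$ whose ordinary stabilization is $T\eo G$.

\emph{Step 3: Petersson products.} We claim that for $d,d'\mid M/M_0$,
\begin{equation}\label{eq:gram}
(\pi/\kappa)^\rho\langle\mathbf g_\rho(d\tau),\mathbf g_\rho(d'\tau)\rangle\ \longrightarrow\ \cE_K\,\langle\mathbf g_0(d\tau),\mathbf g_0(d'\tau)\rangle .
\end{equation}
Put $\epsilon_\rho(\id a)=\psi\lambda_\rho(\id a\bar{\id a}^{-1})\Nm\id a$, a character of type $(\rho+2,-\rho)$. By \eqref{eq:rankin} and the Euler product of the Rankin series,
\[
\langle\mathbf g_\rho(d\tau),\mathbf g_\rho(d'\tau)\rangle=C\,\frac{(\rho+1)!}{(4\pi)^\rho}\,L^{M}(\epsilon_\rho^{-1},0)\prod_{\ell\mid M}J_{\ell,\rho}.
\]
The constant $C$ does not depend on $\rho$, the function $L^M$ omits the Euler factors at $M$, and $J_{\ell,\rho}$ is the factor at $\ell$ of the Rankin series at $s=\rho+2$.

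Let $\alpha_1,\alpha_2$ be the roots, possibly zero, of the Hecke polynomial of $\mathbf g_\rho$ at $\ell$. Then $J_{\ell,\rho}$ is a fixed polynomial in the $\alpha_i$, the $\bar\alpha_i$ and $\ell^{-\rho-2}$, divided by $\prod(1-\alpha_i\bar\alpha_j\ell^{-\rho-2})$. This denominator does not vanish at $\rho=0$, since there $|\alpha_i|^2\le\ell$. Each variable is its value at $\rho=0$ times the $\rho$-th power of a fixed non-zero algebraic number. Hence $J_{\ell,\rho}\to J_{\ell,0}$.

Katz's theorem (\cite{Ka76}, \cite[II.4.14]{dS}) gives a measure $\nu_K$ on the ray class group modulo $Mp^\infty$ and a unit $\Omega_p$ such that, for $\rho=0$ as well as for large $\rho$,
\[
\frac{\int\epsilon_\rho\,d\nu_K}{\Omega_p^{2\rho+2}}=
\Big(1-\frac{\epsilon_\rho(\id p)}p\Big)\Big(1-\frac1{\epsilon_\rho(\bar{\id p})}\Big)
\Big(\frac{2\pi}{\sqrt{|D|}}\Big)^{\rho}\frac{(\rho+1)!\,L^M(\epsilon_\rho^{-1},0)}{\Omega^{2\rho+2}} .
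\]
A change of $\Omega$ by a fixed algebraic factor is harmless here. The $p$-adic characters $\epsilon_\rho$ converge uniformly to $\epsilon_0$, so the left side converges to its value at $\rho=0$. The product of the first two factors on the right tends to $1$, whereas at $\rho=0$ it equals $\cE_K$. This proves \eqref{eq:gram}. Together with \eqref{eq:coeff} it gives
\begin{equation}\label{eq:half}
\lim\ (\pi/\kappa)^\rho\langle fh_\rho,g_\rho\rangle=\cE_K\,\langle\pr(fh^\flat),g\rangle .
\end{equation}

\emph{Step 4: the diagonal cycle.} Let $\Delta$ be the Gross--Kudla--Schoen modified diagonal in $X^3$, based at $\infty$, and let $\AJ_p$ be the $p$-adic Abel--Jacobi map. Write $\omega_G=2\pi iG\,d\tau$, and let $\eta_g$ be the class of $\frac i2\bar g\,d\bar\tau$.

For $\mathcal L$ as in Section 1, intersect $\Delta$ with the pullback of $\mathcal L$ from the first two factors, and project to the third. The result is the restriction of $\mathcal L$ to the diagonal, minus a multiple of $\infty$. The map $\AJ_p$ is compatible with correspondences and is the logarithm on divisors. The de Rham class of $\mathcal L$ is $2\pi i\,c_1(\mathcal L)$. Therefore
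\begin{equation}\label{eq:aj}
\mu\,\log P[h,g]=\pm\AJ_p(\Delta)(\omega_h\otimes\eta_g\otimes\omega_f).
\end{equation}

The class $\eta_g$ is a combination of classes $u^*\bar\omega_A$, and we may assume that the maps $u$ are defined over $\QQ_p$. The class $\bar\omega_A$ spans the $K$-eigenline of $H^1_{\rm dR}(A)$ other than the Hodge line, which is the unit root line. So $\eta_g$ is a unit root class. Its Poincar\'e pairing with $\omega_G$ is
\[
\frac1{2\pi i}\int_X\omega_G\wedge\eta_g=\mu\,\langle G,g\rangle .
\]
Let $h^\natural=\sum_{p\nmid n}a_n(h)n^{-1}q^n$. For such a unit root class, the formula of Darmon and Rotger in weights $(2,2,2)$ (\cite[\S3]{DR}, see also \cite[Theorem A]{BSV}) states that
\begin{equation}\label{eq:dr}
\AJ_p(\Delta)(\omega_h\otimes\eta_g\otimes\omega_f)=\pm\frac{\cE_K}{\prod_{\alpha,\alpha'}(1-\varpi\alpha\alpha'/p^2)}\ \mu\,\langle\pr(fh^\natural),g\rangle .
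\end{equation}
Here $\alpha$ and $\alpha'$ run over the roots of the Hecke polynomials at $p$ of $f$ and $h$, and $\varpi$ occurs as the non-unit root for $g$. The signs in \eqref{eq:aj} and \eqref{eq:dr} depend only on conventions. Since $\alpha'\in\{\varpi,\bar\varpi\}$, the denominator is
\[
\cE_f\,(1-a_p\bar\varpi^{-2}+p\bar\varpi^{-4}).
\]
It is non-zero by Hasse's bound.

Finally we compare $h^\natural$ with $h^\flat$. Let $V$ be the operator $q\mapsto q^p$. We have
\begin{gather*}
h^\natural=h^\flat-\bar\varpi^{-1}Vh^\flat,\qquad U_ph^\flat=\bar\varpi^{-1}h^\flat,\qquad U_pf=a_pf-pVf,\\
\pr\circ\,U_p=\bar\varpi\pr,\qquad U_p(G\cdot VG')=U_pG\cdot G'.
\end{gather*}
These give in turn
\begin{align*}
\pr(Vf\cdot h^\flat)&=\bar\varpi^{-2}\pr(fh^\flat),\\
\pr(f\cdot Vh^\flat)&=\bar\varpi^{-1}(a_p-p\bar\varpi^{-2})\pr(fh^\flat),\\
\pr(fh^\natural)&=(1-a_p\bar\varpi^{-2}+p\bar\varpi^{-4})\pr(fh^\flat).
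\end{align*}
So \eqref{eq:aj} and \eqref{eq:dr} yield $\cE_f\log P[h,g]=\pm\cE_K\langle\pr(fh^\flat),g\rangle$. Comparison with \eqref{eq:half} finishes the proof.
\end{proof}

\section{The general construction}

\subsection{Heegner points}
We can now compare the two families of points. The sign $\varepsilon$ is the universal sign of Proposition~\ref{prop:modular}, whose value we do not determine.

\begin{thm}\label{thm:main}
For every $E$, $K$, $B$, $\Phi$ and $\xi$, we have in $\EE$
\[
P(\Phi,\xi)=\varepsilon\,\varphi_\Phi([0,\xi]).
\]
In particular, with the notation of Proposition~\ref{prop:kernel},
\begin{equation}\label{eq:main}
P(\Phi_{\xi'},\xi)=\frac\varepsilon2\,\langle f^S,f^S\rangle\sum_i\overline{G_i(0,\xi')}\ \varphi_i([0,\xi]).
\end{equation}
\end{thm}

\begin{proof}
Attach series $g_{i,\rho},h_{i,\rho},g_i,h_i$ to each pair $\Psi_i,\Psi_i'$ in \eqref{eq:tensor}, with $t=1/a$ and $t'=b/a$. Then $Z(\Phi,\xi)=(4\pi\sqrt b)^{-1}\sum_i[h_i,g_i]$. Lemma~\ref{lemma:taylor} with $m=\rho-1$ reads
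\[
\kappa^{-\rho}\partial_z^{\rho-1}F_\Phi(0,\xi)=\frac{(4\sqrt b/a)^\rho}{4\pi\sqrt b}\sum_i(\pi/\kappa)^\rho\langle fh_{i,\rho},g_{i,\rho}\rangle .
\]
Fix a suitable $p$, take limits using Propositions~\ref{prop:shimura} and~\ref{prop:modular}, and cancel $\cE_f$. We find that $Q=P(\Phi,\xi)-\varepsilon\varphi_\Phi([0,\xi])$ has logarithm zero, for every choice of $\iota$.

Write $Q=\sum_{i=1}^nQ_i\otimes c_i$ with the $Q_i\in E(\Qb)$ independent over $\End(E)$, and suppose that $Q\neq0$. Vary $\iota$ by automorphisms of $\CC$ over $\Qb$. We see that the vector $(\log Q_i)$ is orthogonal to every conjugate of $(c_i)$. The span of these conjugates is defined over $\Qb$, so the $\log Q_i$ satisfy a non-trivial linear relation over $\Qb$.

For $n=1$ this is impossible, as $Q_1$ is not torsion. For $n>1$ we use the $p$-adic analytic subgroup theorem \cite[Theorem 2.2]{FP}. It says that an algebraic point whose logarithm is non-zero and lies in a subspace defined over $\Qb$ belongs to an algebraic subgroup whose Lie algebra lies in that subspace. So $(Q_1,\dots,Q_n)$ lies in a proper algebraic subgroup of $E^n$, contrary to independence.
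\end{proof}

\begin{coro}\label{coro:span}
The following two sets span the same $\End(E)\otimes\QQ$-subspace of $E(\Qb)\otimes\QQ$:
\begin{itemize}
\item the points $P(u)$, for all modular curves $X$ covering $X_0(N)$ and all $u:X\to A$ with $u(\infty)=O$;
\item the Heegner points attached to $K$, from all Shimura curves over $\QQ$.
\end{itemize}
\end{coro}

\begin{proof}
It suffices to compare complex spans in $\EE$. By Lemma~\ref{lemma:fibres}, the $P(u)$ and the $P[h,g]$ have the same span. A pair of theta series with parameters $t,t'$ occurs in \eqref{eq:class} for $b=t'/t$ and $a(\xi)=1/t$. So this is also the span of the $P(\Phi,\xi)$. By Proposition~\ref{prop:kernel} the $\varphi_\Phi$ exhaust $\Pi_\CC$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{The non-vanishing criterion}
Let $H_c$ be the ring class field of the order $\cO_c$ of conductor $c$. We view ring class characters as characters of $\widehat K^\times$, with the reciprocity map normalized so that $t$ sends $[0,1]$ to $[0,t]$. For $\varphi\in\Pi_\CC$ let
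\[
y^\chi(\varphi)\in(E(K^{\rm ab})\otimes\CC)^\chi
\]
be the average of $\bar\chi(t)\varphi([0,t])$ over $\widehat K^\times/K^\times\widehat\QQ^\times$.

\begin{thm}[Yuan--Zhang--Zhang]\label{thm:yzz}
The map $y^\chi$ is non-zero if and only if $B$ ramifies exactly at the primes with $s_\ell=-1$ and $L'(E/K,\chi,1)\ne0$. In that case it is non-zero on the test vector of Cai, Shu and Tian.
\end{thm}

\begin{proof}
See \cite[Theorems 1.2 and 1.3]{YZZ} and \cite[Proposition 3.7]{CST}.
\end{proof}

Let $\chi$ have sign $-1$. The primes with $s_\ell=-1$ are even in number and do not split in $K$. Take $B$ ramified exactly at them. Choose $U$ as in Proposition~\ref{prop:kernel} and fixing the test vector, which is a local condition. If the conductor $c$ of $\chi$ is prime to $N$, one can take $U=\widehat R^\times$ for an order $R$ of discriminant $N$ with $R\cap K=\cO_c$ (see \cite[\S1.2]{CST}). In general let $c$ be a multiple of the conductor with $\widehat\cO_c^\times\subset U$. For an auxiliary element $\xi'$ put
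\[
P^\chi(\xi')=\sum_{t\in\Pic(\cO_c)}\bar\chi(t)\,P(\Phi_{\xi'},t).
\]
Let $n_U=2g_U-2+e_U$, where $g_U$ is the genus of a component of $X_U$ and $e_U$ is its number of elliptic points.

\begin{thm}\label{thm:chi}
Let $E/\QQ$ be any elliptic curve, $K$ any imaginary quadratic field and $\chi$ any ring class character of sign $-1$. If $E$ has CM by $K$, replace $\chi$ by $\bar\chi$ if necessary. Then $P^\chi(\xi')$ belongs to $(E(H_c)\otimes\CC)^\chi$, and:
\begin{enumerate}
\item If $L'(E/K,\chi,1)=0$, then $P^\chi(\xi')=0$ for every $\xi'$.
\item If $L'(E/K,\chi,1)\ne0$, then there is a component of $X_U$ such that $P^\chi(\xi')\neq0$ for all but at most $n_U$ of the points $[0,\xi']$ on it. If $E$ has no CM, every component has this property.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:main}, $P^\chi(\xi')$ is a non-zero constant times the image in $\EE$ of
\[
\sum_i\overline{G_i(0,\xi')}\,y^\chi(\varphi_i)\in(E(H_c)\otimes\CC)^\chi .
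\]
We first check that passing to $\EE$ does no harm. This is clear if $E$ has no CM. If $E$ has CM by $K'=\QQ(\sqrt{D'})$, then $E(\Qb)\otimes\CC$ is the sum of two eigenspaces of $\sqrt{D'}$, and the map to $\EE$ is the projection onto one of them.

If $K'\ne K$, then $\sqrt{D'}$ carries the $\chi$-part to the part of a different character. So the $\chi$-part embeds in $\EE$, and we identify it with its image. If $K'=K$, both eigenspaces are stable under the Galois group of $K$, and we identify $\EE$ with one of them. Conjugating the coefficients exchanges the eigenspaces and exchanges $y^\chi$ with $y^{\bar\chi}$. So if $y^\chi$ is non-zero on $\Pi^U_\CC$, one of $y^\chi,y^{\bar\chi}$ has non-zero projection there. The two characters have the same $L$-function.

Now (1) follows from Theorem~\ref{thm:yzz}. In case (2), that theorem gives a linear form on $\EE$ whose composite with $y^\chi$ is non-zero on $\Pi_\CC^U$. Write this composite as $(\,\cdot\,,G_\chi)$. The linear form sends the sum above to $\overline{G_\chi(0,\xi')}$. On a component where $G_\chi$ is not identically zero, it vanishes only at the elliptic points and at the zeros of the differential $G_\chi\,dz$. There are at most $n_U$ such points.

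Suppose finally that $G_\chi$ vanishes on a component. Expanding the characteristic function of that component in characters of $\nrd$ gives a non-trivial linear relation among the twists of $G_\chi$ by Dirichlet characters. If $E$ has no CM, these twists lie in distinct automorphic representations, which is a contradiction.
\end{proof}

Thus any list of auxiliary elements giving $n_U+1$ distinct points on each component contains one for which $P^\chi(\xi')$ is non-torsion if and only if $L'(E/K,\chi,1)\ne0$.

\subsection{Heegner systems}
In \eqref{eq:main} the parametrization does not depend on $\xi$. Every relation among CM points therefore passes to our points. To state the relations with a linear Galois action on $\EE$, assume that $E$ has no CM.

Suppose that $L(E/K,s)$ has sign $-1$, and take $B$ and $U=\widehat R^\times$ as above for $\chi=1$. For $\ell\nmid ND$ choose $\xi_\ell\in R_\ell$ of reduced norm $\ell$ such that $K_\ell\cap\xi_\ell R_\ell\xi_\ell^{-1}$ has conductor $\ell$. Fix $\xi'$. For $n$ square-free and prime to $ND$ put
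\[
P_n=P\Big(\Phi_{\xi'},\prod_{\ell\mid n}\xi_\ell\Big).
\]

\begin{prop}\label{prop:system}
We have $P_n\in E(H_n)\otimes\CC$, and for every prime $\ell\nmid nND$,
\[
[\cO_n^\times:\cO_{n\ell}^\times]\,\Tr_{H_{n\ell}/H_n}P_{n\ell}=
\begin{cases}
a_\ell P_n&\text{if $\ell$ is inert in $K$},\\
(a_\ell-\mathrm{Frob}_{\id l}-\mathrm{Frob}_{\bar{\id l}})P_n&\text{if $\ell=\id l\bar{\id l}$ splits in $K$}.
\end{cases}
\]
\end{prop}

\begin{proof}
The CM points $[0,\prod\xi_\ell]$ satisfy these relations with $T_\ell$ in place of $a_\ell$, by \cite[Proposition 4.8]{Nek}. Apply $\varphi_{\Phi_{\xi'}}$ and Theorem~\ref{thm:main}.
\end{proof}

\begin{coro}
If $E$ has no CM, the complex span of the points $P(u)$ is
\[
\bigoplus_\chi\,(E(K^{\rm ab})\otimes\CC)^\chi,
\]
where $\chi$ runs over the ring class characters for which $L(E/K,\chi,s)$ has a simple zero at $s=1$. Each summand is a line.
\end{coro}

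\begin{proof}
By Corollary~\ref{coro:span} and Theorem~\ref{thm:yzz}, these are exactly the characters occurring in the span. Nekov\'a\v r's form of Kolyvagin's theorem \cite[Theorem 3.2]{Nek} says that the $\chi$-part has dimension one as soon as $y^\chi\neq0$.
\end{proof}

\section{Examples}
We write out the class \eqref{eq:class} in two cases with negative local signs. We have not evaluated the resulting points numerically.

\noindent$\bullet$ Let $E$ have conductor $14$ and let $K=\QQ(\delta)$ with $\delta=\sqrt{-107}$. The class number is $3$, and both $2$ and $7$ are inert. Take $b=14$. Since $11^2\equiv14\pmod{107}$, a maximal order containing $\cO_K$ is
\[
R=\{(x+jy)\delta^{-1}\ :\ x,y\in\cO_K,\ x\equiv11y\ (\mathrm{mod}\ \delta)\}.
\]
For $S=\{2,7\}$ and $\xi=\xi'=1$, the class is a constant times
\[
\sum_{\substack{x\equiv11y\ (\delta)\\ (x,14)=1}}\bar x\bar y\;q_1^{\,14|y|^2/107}\;\overline{q_2^{\,|x|^2/107}}\ d\tau_1\wedge d\bar\tau_2 .
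\]
The Shimura curve of discriminant $14$ has genus one and $[0,1]$ is not an elliptic point, so $G_1(0,1)\ne0$. By \eqref{eq:main}, the point attached to this class is a non-zero scalar times the Heegner point of discriminant $-107$ coming from that curve.

\noindent$\bullet$ Let $E$ have conductor $\ell^2r$, where $\ell>3$ and $r$ are distinct primes and $\ell\equiv3\pmod4$. Suppose that $E$ is supercuspidal at $\ell$ and that $r$ is inert in $K=\QQ(\sqrt{-\ell})$. This is the last entry of Table~\ref{table}. Take
\[
b=r,\qquad R=\cO_K+j\sqrt{-\ell}\,\cO_K,\qquad S=\{\ell,r\}.
\]
For $\xi=1$ and $\xi'=\gamma\in B$ of norm one, the sum \eqref{eq:class} runs over the elements of $R\gamma^{-1}$ of norm prime to $\ell r$. For $\gamma=1$ it vanishes, by the symmetry $x\mapsto-x$, and the same happens for every $\xi\in\widehat K^\times$. So the choice $\xi'=1$ does not always suffice, which is why Theorem~\ref{thm:chi} involves an auxiliary element.

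\end{document}
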